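\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined,noend]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MINSUM}{\textnormal{\textsc{MinSum-SS}}}
\newcommand{\MINSUMFE}{\textnormal{\textsc{MinSum-SS-FE}}}

\title{Optimal Capacity Increase for Strong Stability:\\ A Short Proof by Edge Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hospitals/Residents instance with ties in the hospitals' lists may have no strongly stable matching. Ranjan, Nasre and Nimbhorkar proved that the least total increase in quotas that creates one can be computed in polynomial time. We give a short, self-contained proof of their theorem. A single edge-deletion rule preserves the strongly stable matchings for all increased quotas at once. When the rule no longer applies, an optimal solution can be read off the hospitals' lists.

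Their rural hospitals theorem is the equality case of this proof. Their extension to forced edges follows by adding one clause to a definition.
\end{abstract}

\section{Introduction}

In the Hospitals/Residents problem~\cite{GS62}, residents are assigned to hospitals with limited quotas, and each side ranks the other. A hospital that ranks applicants by score will have ties in its list. Strong stability~\cite{Irving94} then forbids it to turn away a resident who wants a place while admitting another with the same score. This may be impossible, as a single seat with two tied applicants shows.

Extra seats remove the obstacle, provided that the residents' lists are strict. Ranjan, Nasre and Nimbhorkar~\cite{RNN} showed how to find the least number of extra seats in polynomial time. The purpose of this paper is to simplify the proof of that result.

\subsection{Preliminaries and notation}

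An instance is a bipartite graph $G=(\RR\cup\HH,E)$ of residents and hospitals, with $n$ vertices and $m$ edges, together with an integer quota $q(h)\ge0$ for each hospital $h$. Residents rank their neighbors strictly, and hospitals rank theirs with ties allowed. We write $\succ_v$ and $\succeq_v$ for the strict and weak preference of $v$.

For $M\subseteq E$, let $M(h)=\{r:(r,h)\in M\}$. The set $M$ is a \emph{matching for quotas $p$} if it has at most one edge at each resident and $|M(h)|\le p(h)$ for all $h$. The hospital of $r$ is then $M(r)$. If $r$ is unmatched we put $M(r)=\bot$, which $r$ ranks below every neighbor. Because residents have no ties, the usual definition of strong stability reads as follows.

\begin{defi}[Strong stability]
A matching $M$ for quotas $p$ is \emph{strongly stable} if every edge $(r,h)\in E$ satisfies
\begin{equation}\tag{S}\label{eq:S}
h\succ_r M(r)\quad\Longrightarrow\quad |M(h)|=p(h)\ \text{ and }\ r'\succ_h r\ \text{ for all } r'\in M(h).
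\end{equation}
\end{defi}

A \emph{solution} of $G$ is a pair $(p,M)$, where $p\ge q$ is an integer vector and $M$ is a strongly stable matching for quotas $p$. It is \emph{optimal} if $\sum_h p(h)$, or equivalently the total increase $\sum_h(p(h)-q(h))$, is as small as possible.

\subsection{Problems and contributions}

\noindent\textbf{\underline{MinSum-SS}:} Given an instance $G$, find an optimal solution.

\begin{thm}[{\cite[Theorem 1.2]{RNN}}]\label{thm:main}
\MINSUM\ can be solved in polynomial time.
\end{thm}

The proof in~\cite{RNN} follows a sequence of proposals and rejections and compares it with an arbitrary solution. It uses an earliest offending proposal to show that no resident does worse in that solution. It then traces the rejections to bound the intake of under-subscribed hospitals, and finishes by counting.

Our proof needs neither of these two arguments about the history of a run. We shrink the instance without changing its set of solutions (Lemma~\ref{lem:delete}), so solutions have to be compared only in the final instance (Lemma~\ref{lem:final}). There the first fact is immediate from~\eqref{eq:S}, and the second says only that a hospital cannot have more residents than neighbors.

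The equality case of the proof gives the rural hospitals theorem of~\cite{RNN} (Theorem~\ref{thm:rural}). The same two lemmas also solve a more general problem.

\medskip
\noindent\textbf{\underline{MinSum-SS-FE}:} Given $G$ and a set $Q\subseteq E$ of forced edges, minimize $\sum_h p(h)$ over the solutions $(p,M)$ with $Q\subseteq M$, or report that there are none.

\begin{thm}[{\cite[Theorem 1.3]{RNN}}]\label{thm:forced}
\MINSUMFE\ can be solved in polynomial time.
\end{thm}

In~\cite{RNN} this takes a pruning phase, a call to the \MINSUM\ algorithm and a repair phase. These are justified by four further statements and the rural hospitals theorem. Here we only extend one definition.

\subsection{Related Work}

\noindent\textbf{Capacity Modification:} The closest work is~\cite{RNN}, to which the theorems of this paper are due. Our algorithm is their hospital-proposing algorithm recast as a deletion rule, and the contribution is the analysis. We do not revisit their results on weighted costs or on the maximum increase. Chen and Cs\'aji~\cite{CC23} study optimal quota increases for strict lists. The policy of admitting the whole last tie, even beyond the quota, was studied by Bir\'o and Kiselgof~\cite{BK15} under the name of L-stable score-limits, and by Rios et al.~\cite{RLPC21} for Chilean college admissions.

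\medskip
\noindent\textbf{Edge Deletion:} Deleting edges without changing the set of stable matchings is a classical method. We borrow it from Balinski and Ratier~\cite{BR97}, who use it for stable marriage. Gutin, Neary and Yeo~\cite{GNY22} apply it to forced and forbidden pairs, with strict lists and fixed quotas. For lists with ties, such deletions occur within the hospital-oriented super-stability algorithm of Irving, Manlove and Scott~\cite{IMS00}. The point added here is that a deletion justified by $q$ is valid for every $p\ge q$, so it preserves the whole optimization problem. Our final count is a form of the one in~\cite{RNN}, and resembles the proof of the classical rural hospitals theorem~\cite{GS85,Roth86}. No result from these papers is used in our proofs.

\medskip
\noindent\textbf{Organization of the paper:} Section~\ref{sec:minsum} proves Theorem~\ref{thm:main} and the rural hospitals theorem. Section~\ref{sec:forced} proves Theorem~\ref{thm:forced}, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:linear}, which the theorems do not need, recovers the linear running time of~\cite{RNN}.

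\section{MINSUM-SS problem}\label{sec:minsum}

Call $(r,h)\in E$ a \emph{top edge} if $h$ strictly prefers fewer than $q(h)$ of its neighbors to $r$, and let $T$ be the set of top edges. Thus $T(h)$ consists of the first $q(h)$ residents on the list of $h$ and everyone tied with them, or of the whole list if it is shorter. In particular, every edge $(r,h)$ satisfies
\begin{equation}\tag{T}\label{eq:T}
(r,h)\notin T\quad\Longrightarrow\quad |T(h)|\ge q(h)\ \text{ and }\ r'\succ_h r\ \text{ for all } r'\in T(h).
\end{equation}

Algorithm~\ref{alg} deletes any edge that a resident ranks below a top edge. The set $T$ always refers to the current graph, so a deletion can create new top edges. There are at most $m$ deletions, each found by a scan of the lists, so the running time is polynomial.

\begin{algorithm}[ht]
\caption{Edge deletion for \MINSUM}\label{alg}
\DontPrintSemicolon
\While{there are a top edge $(r,h)$ and an edge $(r,h')$ with $h\succ_r h'$}{
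  delete $(r,h')$\;
}
\Return $(q^*,T)$, where $q^*(h)=\max\{q(h),|T(h)|\}$\;
\end{algorithm}

\begin{obs}\label{obs:top}
If $(p,M)$ is a solution and $(r,h)$ is a top edge, then $M(r)\succeq_r h$.
\end{obs}
\begin{proof}
Otherwise, by~\eqref{eq:S}, $h$ strictly prefers $p(h)\ge q(h)$ of its neighbors to $r$.
\end{proof}

\begin{lem}\label{lem:delete}
A deletion in Algorithm~\ref{alg} does not change the set of solutions.
\end{lem}
\begin{proof}
Deleting $(r,h')$ leaves the list of $h$ intact, so $(r,h)$ is a top edge both before and after. By Observation~\ref{obs:top}, a solution $(p,M)$ of either instance has $M(r)\succeq_r h\succ_r h'$. Hence $M$ avoids $(r,h')$ and satisfies~\eqref{eq:S} at that edge. All other requirements are the same in the two instances.
\end{proof}

\begin{lem}\label{lem:final}
In an instance where no deletion is possible, $(q^*,T)$ is an optimal solution.
\end{lem}
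\begin{proof}
Each top edge is last on its resident's list, so $T$ is a matching for quotas $q^*$. If $h\succ_r T(r)$, then $(r,h)\notin T$, and~\eqref{eq:T} gives~\eqref{eq:S}. Thus $(q^*,T)$ is a solution.

Let $(p,M)$ be any solution. It fills at least as many seats as $(q^*,T)$, since by Observation~\ref{obs:top} it matches every resident that $T$ matches. It also leaves at least as many seats empty at each hospital $h$. Indeed, if $|T(h)|<q^*(h)$, then $q^*(h)=q(h)\le p(h)$, and by~\eqref{eq:T} the set $T(h)$ contains every neighbor of $h$, so $M(h)\subseteq T(h)$. Adding filled and empty seats gives
\begin{equation}\label{eq:count}
\sum_h p(h)=|M|+\sum_h\bigl(p(h)-|M(h)|\bigr)\ \ge\ |T|+\sum_h\bigl(q^*(h)-|T(h)|\bigr)=\sum_h q^*(h).
\end{equation}
Hence $(q^*,T)$ is optimal.
\end{proof}

By Lemma~\ref{lem:delete}, the input has the same solutions as the final instance. By Lemma~\ref{lem:final}, the output is optimal among them. This proves Theorem~\ref{thm:main}.

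The case of equality in~\eqref{eq:count} describes all optimal solutions. The next statement contains Theorem~2.5 and Corollary~1 of~\cite{RNN}.

\begin{thm}\label{thm:rural}
Let $(q^*,T)$ be the output of Algorithm~\ref{alg}, and let $(p,M)$ be any optimal solution. Then $M$ and $T$ match the same residents. If $|T(h)|\ge q(h)$, then $|M(h)|=p(h)\ge q(h)$. If $|T(h)|<q(h)$, then $M(h)=T(h)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:delete} we may work in the final instance, where~\eqref{eq:count} is now tight term by term. From $|M|=|T|$ we get the first assertion. From $p(h)-|M(h)|=q^*(h)-|T(h)|$ we get the second. If $|T(h)|<q(h)$, the same equation gives $|M(h)|-|T(h)|=p(h)-q(h)\ge0$, while $M(h)\subseteq T(h)$.
\end{proof}

\section{MINSUM-SS with Forced Edges}\label{sec:forced}

In this section a solution must also satisfy $Q\subseteq M$. We enlarge the set of top edges by one clause:
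\begin{center}
$(r,h)$ is also a top edge if $r\succeq_h r'$ for some $(r',h)\in Q$.
\end{center}
Run Algorithm~\ref{alg} with this definition. If it is about to delete an edge of $Q$, stop and report that there is no solution.

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
Each $T(h)$ is still an initial segment of the list of $h$ made of whole ties, and it is no smaller than before. So~\eqref{eq:T} holds. Observation~\ref{obs:top} holds for the new top edges too: since $r'\in M(h)$ and $r\succeq_h r'$, condition~\eqref{eq:S} rules out $h\succ_r M(r)$. The proof of Lemma~\ref{lem:delete} therefore applies unchanged to the deletion of an edge outside $Q$.

Suppose the algorithm is about to delete $(r,h')\in Q$. A solution would have both $M(r)=h'$ and $M(r)\succeq_r h\succ_r h'$, so none exists. If this never happens, then $Q\subseteq T$ at the end, because forced edges are top edges. The proof of Lemma~\ref{lem:final} now applies unchanged.
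\end{proof}

\section{Conclusion}\label{sec:conclusion}

One deletion rule solves \MINSUM, with or without forced edges. The objective enters only through the count~\eqref{eq:count}. Since Lemma~\ref{lem:delete} preserves every solution, the rule is also a valid preprocessing step for any other objective on the increased quotas, including those shown to be NP-hard in~\cite{RNN}.

\appendix
\section{A Linear-Time Implementation}\label{sec:linear}

Algorithm~\ref{alg} can be run in $O(n+m)$ time, with or without forced edges. Each hospital $h$ marks its edges one tie at a time, best tie first. It keeps a count $c(h)$ of its marked edges that have not been deleted. It marks its next tie whenever $c(h)<q(h)$, or that tie or a later one contains a forced edge. When a surviving edge $(r,h)$ is marked, we remove the edges below it from the end of the list of $r$ and update the counts. As before, we stop if a forced edge is to be removed.

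When a tie is marked, exactly $c(h)$ surviving edges lie strictly above it, so its surviving edges are top edges. They remain top edges until they are deleted. Every deletion is therefore a step of Algorithm~\ref{alg}.

When no tie can be marked, each unmarked surviving edge at $h$ lies strictly below $c(h)\ge q(h)$ surviving edges and below all forced edges at $h$. It is thus not a top edge. So $T$ is the set of surviving marked edges, and no further deletion is possible.

Keep the hospitals that may be able to mark a tie in a queue. Each edge is scanned, marked and deleted at most once, at constant cost, which gives the bound.

\end{document}
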